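\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R}^n}
\newcommand{\comega}{\overline\Omega}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\psub}{p_{\mathrm{sub}}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Exact Green's formula for general operators]
{Exact Green's formula for general fractional-order pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
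Let $P$ be a classical pseudodifferential operator of order $2a>0$ on $\rn$, and let $\Omega$ be bounded and open. For even symbols and smooth $\Omega$, Grubb's Green's formula for functions behaving like $\operatorname{dist}(x,\partial\Omega)^{a-1}$ contains a boundary operator $B$. She determined it for powers of the Laplacian with lower-order perturbations, and stated that it can be nonlocal in other cases.

We show that $B$ is always a differential operator, and express it by the principal and subprincipal symbols of $P$. The resulting formula holds on Lipschitz domains, and only the principal symbol needs to be even. For smooth $\Omega$ we remove the symmetry hypothesis altogether: there is an exact local Green's formula for every classical $P$, with no transmission condition, and with a boundary exponent that may vary along $\partial\Omega$. It is shown to apply to the solutions of nonhomogeneous Dirichlet problems for strongly elliptic operators.
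\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Although the fractional Laplacian $(-\Delta)^a$, $a>0$, is in general a nonlocal operator, it admits local boundary conditions on a smooth bounded set $\Omega\subset\rn$. The relevant functions $u$ vanish outside $\comega$ and behave like $d^{a-1}$ inside, where $d$ is the distance to $\partial\Omega$. Their Dirichlet and Neumann traces are
\begin{equation}\label{eq:traces}
\gamma_0^{a-1}u=\Gamma(a)(u/d^{a-1})|_{\partial\Omega},\quad
\gamma_1^{a-1}u=\Gamma(a+1)\partial_\nu(u/d^{a-1})|_{\partial\Omega},
\end{equation}
with $\nu$ the interior unit normal; see Abatangelo \cite{A15} and Grubb \cite{G15}. The same traces serve for classical pseudodifferential operators ($\psi$do's) $P$ of order $2a$ with even symbol.

Integration by parts formulas with one trace of each function go back to Ros-Oton and Serra \cite{RS14}, and to \cite{A15,G16}. The full Green's formula for even symbols is due to Grubb \cite{G18}:
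\begin{multline}\label{eq:G}
\int_\Omega(Pu\,\bar v-u\,\ol{P^*v})\,dx\\
=(s_0\gamma_1^{a-1}u+B\gamma_0^{a-1}u,\gamma_0^{a-1}v)_{\partial\Omega}
-(s_0\gamma_0^{a-1}u,\gamma_1^{a-1}v)_{\partial\Omega}.
\end{multline}
Here $s_0=p_0(x,\nu)$, $p_0$ being the principal symbol, and $B$ is described as a first-order $\psi$do on $\partial\Omega$. The main theorem of \cite{G20} says that $B=-a\,\pmb c\cdot\nu$ for $P=(-\Delta+\pmb c\cdot\nabla+c_0)^a$. For powers of other second-order operators, it is stated there that $B$ can be nonlocal.

Since then, Barrios, Ros-Oton and Weidner \cite{BRW25} have found identities containing a nonlocal energy, for translation-invariant operators with positive even homogeneous kernels and $0<a<1$, on the halfspace and on domains of class $C^{k,\alpha}$. Their boundary terms are local and contain an oblique derivative, like the one in \eqref{eq:L} below. For nonsymmetric stable operators, the exponent $a$ must be replaced by a function $\mu$ on $\partial\Omega$, and Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV22} proved an integration by parts formula for solutions with zero Dirichlet trace. Nonzero traces for nonsymmetric, translation-invariant operators on a halfspace were studied by Grubb. There is a full Green's formula under the $\mu$-transmission condition (\cite{G21}, as corrected in \cite{G22}), and without that condition a ``halfways'' formula, in which one of the Dirichlet traces vanishes \cite{G22}.

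\medskip
In this paper we first determine $B$ for all the operators in \eqref{eq:G}. It is \emph{always local}:
\begin{equation}\label{eq:B}
B=X+\tfrac12\dv_{\partial\Omega}X+i\psub(x,\nu),
\end{equation}
where the vector field $X$ is the tangential part of $\nabla_\xi p_0(x,\nu)$, and $\psub$ is the subprincipal symbol (Theorem \ref{thm:even}). This contains the main theorem of \cite{G20}, and corrects the statement on nonlocality made there (Remark \ref{rem:corr}).

Next, each of the two hypotheses, smoothness and evenness, can be removed. When $p_0$ is even, the formula holds on every bounded \emph{Lipschitz} domain, in the form
\begin{multline}\label{eq:L}
\lim_{\e\to0}\int_{\{d>\e\}}(Pu\,\bar v-u\,\ol{P^*v})\,dx\\
=\Gamma(a)^2\int_{\partial\Omega}\bigl(\tfrac12\nabla_\xi p_0(x,\nu)\cdot Z
+i\psub^{\rm odd}(x,\nu)\,U\bar V\bigr)\,d\sigma .
\end{multline}
Here $u=\rho^{a-1}U$ and $v=\rho^{a-1}V$ with a regularized distance $\rho$, $Z=\bar V\nabla U-U\nabla\bar V$, and $U,V$ are controlled by nontangential maximal functions (Theorem \ref{thm:lip}).

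On smooth domains, we obtain an exact local Green's formula for \emph{every} classical $\psi$do of positive order (Theorem \ref{thm:gen}). No ellipticity or transmission condition is assumed. The functions have expansions starting with $d^{\mu-1}$ resp.\ $d^{2a-\bar\mu-1}$, where $\mu$ may be complex and variable, and the formula holds whenever the two integrals over $\Omega$ converge absolutely. Logarithms then enter in the Neumann trace, and the mean curvature enters in $B$. In the strongly elliptic case we show that the solutions of the nonhomogeneous Dirichlet problem are functions of this kind (Theorem \ref{thm:dir}). An example is $(-\Delta)^{1/2}+\pmb b\cdot\nabla$ on any smooth bounded set.

The proofs do not use the Green's formulas of \cite{G18,G20}. The idea of cutting off near the boundary and comparing with a one-dimensional profile occurs, for Pohozaev and Hadamard formulas, in \cite{DRSV22} and in Djitte, Fall and Weth \cite{DFW21}. Our use of one-sided translations is related to the one-sided dilations of \cite{RS14}. Expansions of solutions with variable exponents and logarithms are known from Eskin \cite{E81} and Chkadua and Duduchava \cite{CD01}, and Section \ref{sec6} uses their Wiener--Hopf method.

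\medskip
\noindent\emph{Plan of the paper:} Section \ref{sec2} fixes the notation. Section \ref{sec3} proves \eqref{eq:L}. In Section \ref{sec4} we deduce \eqref{eq:B} and work it out for powers of second-order operators. Section \ref{sec5} treats arbitrary symbols, and Section \ref{sec6} the associated Dirichlet problem. Two lemmas on Fourier integrals are placed in the Appendix.

\section{Notation and preliminaries}\label{sec2}

We write $\hat u(\xi)=\F u=\int e^{-ix\cdot\xi}u\,dx$ and $D=-i\partial$. The set $\Omega$ is bounded and open, $d(x)=\operatorname{dist}(x,\rn\setminus\Omega)$, and $r^+$ is restriction to $\Omega$. Functions on $\Omega$ are extended by zero. Moreover, $\dot H^s(\comega)$ consists of the elements of $H^s(\rn)$ supported in $\comega$, and its dual is $\ol H^{-s}(\Omega)=r^+H^{-s}(\rn)$.

Throughout, $P$ is a classical $\psi$do of order $2a>0$, with symbol $p\sim\sum_{j\ge0}p_j$, where $p_j(x,\xi)$ is smooth and homogeneous of degree $2a-j$ for $\xi\ne0$. It is \emph{even} if $p_j(x,-\xi)=(-1)^jp_j(x,\xi)$ for all $j$. We may multiply $P$ on both sides by a cutoff function that is $1$ near $\comega$. Hence we assume in the proofs that its kernel has compact support, so that the symbol estimates are global. This includes $(-\Delta)^a$. Set
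\[
\psub=p_1+\tfrac i2{\sum}_j\partial_{x_j}\partial_{\xi_j}p_0,\quad
\psub^{\rm odd}(x,\xi)=\tfrac12\bigl(\psub(x,\xi)-\psub(x,-\xi)\bigr).
\]
The symbols $p_0$ and $\psub$ are invariantly defined when $P$ acts on half-densities \cite[Sect.\ 18.1]{H85}. The transpose $P^t$ satisfies $\ol{P^*v}=P^t\bar v$, and its principal and subprincipal symbols are $p_0(x,-\xi)$ and $\psub(x,-\xi)$.

Powers and logarithms are taken with the principal branch. In one variable,
\begin{equation}\label{eq:FT}
\F(t_+^{z-1})=\Gamma(z)(i\tau)^{-z}\quad\text{for }\tau\ne0,\ \re z>0.
\end{equation}
For $\re z>-1$, the function $(-i\tau)^z$ and its $z$-derivatives are Fourier transforms of distributions supported in $\{t\le0\}$. For all $z$, the multipliers $(1\pm i\tau)^z$ preserve support in $\{\pm t\ge0\}$.

When $\Omega$ is smooth, $\mathcal E_\mu(\comega)$ denotes the functions $u\in C^\infty(\Omega)$ for which $u/d^\mu$ is smooth up to $\partial\Omega$ near the boundary. About the transmission spaces $H^{(a-1)(s)}(\comega)$ we need only the following facts from \cite{G15} (see also \cite[Sect.\ 2--3]{G18}). Let $P$ be even, $s>a+\frac12$, and $\e>0$ small. Then $r^+P$ maps $\mathcal E_{a-1}(\comega)$ into $C^\infty(\comega)$. The space $\mathcal E_{a-1}(\comega)$ is dense in $H^{(a-1)(s)}(\comega)$, which embeds continuously in $\dot H^{a-\frac12-\e}(\comega)$. Finally, the maps
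\begin{equation}\label{eq:maps}
\begin{aligned}
r^+P&\colon H^{(a-1)(s)}(\comega)\to\ol H^{s-2a}(\Omega)\subset\ol H^{\frac12-a+\e}(\Omega),\\
\gamma_j^{a-1}&\colon H^{(a-1)(s)}(\comega)\to H^{s-a-j+\frac12}(\partial\Omega),\quad j=0,1,
\end{aligned}
\end{equation}
are continuous.

\section{Green's formula on Lipschitz domains}\label{sec3}

We begin with the one-dimensional calculation that produces the constant. Fix $\chi\in C^\infty(\R,[0,1])$, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$, and set
\[
F_0(t)=t_+^{a-1},\quad F_1=\chi F_0,\quad h=F_0-F_1.
\]
The notation $[b,f]$, for the value of $b(D)f$ at $0$, is explained in Lemma \ref{lem:scale}.

\begin{lem}\label{lem:1d}
There are continuous functions $H_0,H_1$ on $\,]0,\infty[\,$ with the following property. Let $|\nu|=1$, $t>0$, $f(y)=F_j(t+y\cdot\nu)$ and $Z\in\mathbb C^n$. Let $b_1(\xi)$ be even and homogeneous of degree $2a$, and let $b_2(\xi)$ be odd and homogeneous of degree $2a-1$, both smooth for $\xi\ne0$. Then
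\begin{equation}\label{eq:plane}
[b_1,(Z\cdot y)f]=Z\cdot\nabla b_1(\nu)H_j(t),\quad [b_2,f]=ib_2(\nu)H_j(t).
\end{equation}
Moreover, $H_0=0$, $H_1$ is bounded, and $\int_0^\infty hH_1\,dt=-\frac12\Gamma(a)^2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:scale}, we can compute with the symbols $b_k(\xi)\theta_\e(|\xi|)$, where $\theta_\e(r)=\chi(r/\e)(1-\chi(\e r))$, and let $\e\to0$. Their kernels are Schwartz functions. Multiplying the kernel by $Z\cdot y$ gives $[b_1,(Z\cdot y)f]=-i[Z\cdot\nabla b_1,f]$, so it suffices to treat $b_2$.

Put $A(\tau)=|\tau|^{2a}/(i\tau)$, so that $b_2(\tau\nu)=ib_2(\nu)A(\tau)$. Integrating the kernel over the hyperplanes orthogonal to $\nu$, we get \eqref{eq:plane} with
\[
H_j(t)=\lim_{\e\to0}\tfrac1{2\pi}\int e^{it\tau}\theta_\e(|\tau|)A(\tau)\hat F_j(\tau)\,d\tau .
\]
By \eqref{eq:FT}, $A\hat F_0=-\Gamma(a)(-i\tau)^{a-1}$, whose inverse Fourier transform vanishes for $t>0$. So $H_0=0$, by the last assertion of Lemma \ref{lem:scale}.

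The high derivatives of $F_1$ are integrable, so $\hat F_1=\hat F_0-\hat h$ decreases rapidly for $|\tau|\to\infty$, $\operatorname{Im}\tau\le0$. Thus $A\hat F_1\in L_1(\R)$, and
\[
\int hH_1\,dt=\tfrac1{2\pi}\int\hat h(-\tau)A(\tau)\hat F_1(\tau)\,d\tau
=-\tfrac{\Gamma(a)}{2\pi}\lim_{R\to\infty}\int_{-R}^R\hat h(-\tau)(-i\tau)^{a-1}\,d\tau,
\]
since $\hat h(-\tau)A(\tau)\hat h(\tau)$ is odd. Replace $[-R,R]$ by the upper semicircle. On it, the integrand equals $\Gamma(a)(-i\tau)^{-1}$ plus a rapidly decreasing term, so the integral tends to $\pi\Gamma(a)$.
\end{proof}

Now let $\Omega$ be a bounded Lipschitz domain. Its boundary is covered by finitely many patches, in each of which $\Omega$ lies above a Lipschitz graph with respect to a vertical unit vector $e$. In such a patch,
\begin{equation}\label{eq:patch}
x=z+se,\quad z\in\partial\Omega,\quad cs\le d(x)\le s,\quad dx=(e\cdot\nu(z))\,d\sigma(z)\,ds .
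\end{equation}

By a \emph{regularized distance} we mean a function $\rho\in C^\infty(\Omega)$ satisfying $C^{-1}d\le\rho\le Cd$, $|\partial^\alpha\rho|\le C_\alpha d^{1-|\alpha|}$ and, for almost every $z\in\partial\Omega$,
\begin{equation}\label{eq:rho}
\rho(z+\e x)/\e\to(x\cdot\nu(z))_+\quad\text{as }\e\to0,\text{ for all }x\in\rn .
\end{equation}
To obtain one, take $\rho_0\le d/2$ with the first two properties \cite[Ch.\ VI]{S70}, and an even mollifier $\varphi\ge0$ supported in the unit ball. Set $\rho(x)=\int d(x+\rho_0(x)y)\varphi(y)\,dy$. Where the graph is differentiable, $d$ satisfies \eqref{eq:rho} locally uniformly in $x$. Then \eqref{eq:rho} holds for $\rho$, since the averaging reproduces linear functions. For smooth $\Omega$ one can take $\rho=d$ near $\partial\Omega$.

The nontangential regions are $\mathcal C_K(z)=\{x\in\Omega\mid|x-z|<Kd(x)\}$. For $1<q<\infty$, let $\N_q$ be the space of $U\in C^\infty(\Omega)$ that have a nontangential limit $U(z)$ at almost every $z\in\partial\Omega$, and for which the functions
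\begin{equation}\label{eq:max}
z\mapsto\sup_{\mathcal C_K(z)}d^{|\alpha|}|\partial^\alpha U|
\end{equation}
belong to $L_q(\partial\Omega)$, for all $K$ and $\alpha$. In particular, $C^\infty(\comega)\subset\N_q$. As usual, $1/q+1/q'=1$.

\begin{thm}\label{thm:lip}
Let $\Omega$ be a bounded Lipschitz domain with a regularized distance $\rho$, and let $P$ be a classical $\psi$do of order $2a>0$ with $p_0(x,-\xi)=p_0(x,\xi)$. Let $u=\rho^{a-1}U$ and $v=\rho^{a-1}V$. Then \eqref{eq:L} holds in each of the following cases, where $1<q<\infty$:
\begin{itemize}
\item[(i)] $U,\nabla U\in\N_q$ and $V,\nabla V\in\N_{q'}$, with $Z=\bar V\nabla U-U\nabla\bar V$ on $\partial\Omega$;
\item[(ii)] $U/\rho\in\N_q$ and $V\in\N_{q'}$, with $U=0$ and $Z=(U/\rho)\bar V\nu$ on $\partial\Omega$.
\end{itemize}
When $Pu\,\bar v-u\,\ol{P^*v}$ is integrable, the limit in \eqref{eq:L} is its integral over $\Omega$.
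\end{thm}

\begin{proof}
Write $w=\bar v$ and $W=\bar V$, and let $\Theta$ be the integrand on the right in \eqref{eq:L}.

\emph{Maximal function bounds.} Fix a large $K$ and an integer $N>n+2a$. Let $g\in L_q(\partial\Omega)$ be the sum of the functions \eqref{eq:max} with $|\alpha|\le N$, formed for $U$ and $\nabla U$ in case (i), and for $U$ and $U/\rho$ in case (ii). Define $g'\in L_{q'}(\partial\Omega)$ similarly from $V$ and $\nabla V$, resp.\ from $V$ alone. With $\M$ the Hardy--Littlewood maximal operator on $\partial\Omega$,
\[
\omega=\M g\cdot\M g'\in L_1(\partial\Omega).
\]
We only consider points $z$ where \eqref{eq:rho} holds, the nontangential limits exist, $g\le\M g<\infty$ and $g'\le\M g'<\infty$. They form a set of full measure. For $0<r'\le r$ and $G=\{y\in\Omega\mid|y-z|<r,\ d(y)<r'\}$, we claim that
\begin{equation}\label{eq:carl}
\int_Gd^{a-1}\bigl(|U|+r^{-1}|U-U(z)|\bigr)\,dy\le Cr^{n-1}(r')^a\M g(z).
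\end{equation}
For small $r$, write $y=z'+se$. Then $|U(y)|\le g(z')$, and $|U(y)-U(z)|\le Cr(g(z')+g(z))$. The latter is clear in case (ii). In case (i) it follows by integrating $\nabla U$ from $y$ to $y+C're$, within $\mathcal C_K(z')$, and from there straight to $z$, within $\mathcal C_K(z)$. Now \eqref{eq:patch} gives \eqref{eq:carl}. For $r$ bounded away from $0$, one uses that $\|g\|_{L_1}\le C\M g(z)$.

The same estimate holds for $W$ and $g'$, with the second term omitted in case (ii). In particular $u,w\in L_1(\rn)$, so $Pu$ and $P^tw$ are defined, and they are smooth in $\Omega$.

\emph{Rescaling.} For $j=0,1$, let $k_j=\e^{a-1}F_j(\rho/\e)$, and
\[
I_j(x)=W(x)P(k_jU)(x)-U(x)P^t(k_jW)(x),\quad x\in\Omega .
\]
The operator $P_1=\frac12(P+P^t)$ has order $2a$ and principal symbol $p_0$. Since $p_0$ is even, $P_2=\frac12(P-P^t)$ has order $2a-1$ and principal symbol $\psub^{\rm odd}$. With $E_\pm(x,y)=W(x)U(y)\pm U(x)W(y)$,
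\[
I_j(x)=P_1(k_jE_-(x,\cdot))(x)+P_2(k_jE_+(x,\cdot))(x).
\]
Let $x=z+\e se$, where $0<s<C_0$ if $j=1$ and $C_0^{-1}<s<C_0$ if $j=0$. Here $C_0$ is a large constant depending only on $\Omega$ and $\rho$, chosen before $K$. Denoting the full symbol of $P_l$ by $p^{(l)}$, we have
\begin{equation}\label{eq:resc}
\e^aI_j(x)=b_{1,\e}(D)f_{1,\e}(0)+b_{2,\e}(D)f_{2,\e}(0),
\end{equation}
where $b_{1,\e}(\xi)=\e^{2a}p^{(1)}(x,\xi/\e)$, $b_{2,\e}(\xi)=\e^{2a-1}p^{(2)}(x,\xi/\e)$, and
\begin{align*}
f_{1,\e}(y)&=F_j(\rho(x+\e y)/\e)\,\e^{-1}E_-(x,x+\e y),\\
f_{2,\e}(y)&=F_j(\rho(x+\e y)/\e)\,E_+(x,x+\e y).
\end{align*}
The symbols satisfy \eqref{eq:symb} with $m=2a$ resp.\ $2a-1$, uniformly in $x$. They converge to $p_0(z,\xi)$ resp.\ $\psub^{\rm odd}(z,\xi)$. For the norms \eqref{eq:norm}, with a small fixed radius $r$, we have
\begin{equation}\label{eq:bound}
\|f_{1,\e}\|_{2a}+\|f_{2,\e}\|_{2a-1}\le C\omega(z).
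\end{equation}
To see this in case (i), write
\[
E_-(x,y)=W(x)(U(y)-U(x))-U(x)(W(y)-W(x)).
\]
In case (ii), keep the original expression and recall that $U(z)=0$. In both cases $|U(x)-U(z)|\le C\e g(z)$. When $|y|\le r$ and $x+\e y\in\operatorname{supp}k_j$, this point lies in $\mathcal C_K(z)$, at a distance from $\partial\Omega$ comparable to $\e$. At such points, $|\partial^\alpha U|\le C\e^{-|\alpha|}g(z)$ and $|\partial^\alpha(U-U(z))|\le C\e^{1-|\alpha|}g(z)$ for $|\alpha|\le N$. For $W$ we have the first bound, and in case (i) also the bounds on differences, with $g'$ in place of $g$. This controls the $C^N$-norms in \eqref{eq:bound}. The integrals over $\{|y|\le R\}$ are controlled by \eqref{eq:carl} with $r'=r=CR\e$.

Now fix $z$ and $s$, and set $t=s\,e\cdot\nu(z)$ and $f(y)=F_j(t+y\cdot\nu(z))$. By \eqref{eq:rho} and the nontangential convergence,
\[
f_{1,\e}(y)\to(Z(z)\cdot y)f(y),\quad f_{2,\e}(y)\to2U(z)W(z)f(y),
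\]
when $t+y\cdot\nu(z)\ne0$. This also holds in $L_{1,\rm loc}$. Indeed, on a fixed ball, the part where $d(x+\e y)<\eta\e$ contributes $O(\eta^a)$ by \eqref{eq:carl}, and on the rest the functions are bounded for small $\e$. Lemmas \ref{lem:scale} and \ref{lem:1d}, applied to \eqref{eq:resc}, give
\begin{equation}\label{eq:lim}
|\e^aI_j(z+\e se)|\le C\omega(z),\quad \e^aI_j(z+\e se)\to2\Theta(z)H_j(t).
\end{equation}

\emph{Conclusion.} Let $\chi_\e=\chi(\rho/\e)$. Since $\chi_\e u=k_1U$ and $\chi_\e w=k_1W$ are in $C_0^\infty(\Omega)$,
\begin{align*}
\int\chi_\e(wPu-uP^tw)\,dx&=\int\bigl(uP^t(\chi_\e w)-wP(\chi_\e u)\bigr)\,dx\\
&=-\int_\Omega(1-\chi_\e)\rho^{a-1}I_1\,dx ;
\end{align*}
in the last step we used that $\int\chi_\e uP^t(\chi_\e w)\,dx=\int\chi_\e wP(\chi_\e u)\,dx$. Insert a partition of unity subordinate to the patches, and substitute $x=z+\e se$. By \eqref{eq:lim}, the integrand with respect to $d\sigma\,ds$ is dominated by $Cs^{a-1}\omega(z)$ for $s<C_0$, and it vanishes for larger $s$. Since $(e\cdot\nu)\,ds=dt$, the limit for $\e\to0$ is
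\[
-2\int_{\partial\Omega}\Theta\,d\sigma\int_0^\infty hH_1\,dt=\Gamma(a)^2\int_{\partial\Omega}\Theta\,d\sigma .
\]
Finally, $wPu-uP^tw=\rho^{a-1}I_0$, and $1_{\{d>\e\}}-\chi_\e$ is supported where $C_0^{-1}<s<C_0$. As $H_0=0$, \eqref{eq:lim} and dominated convergence show that the limit is unchanged when $\chi_\e$ is replaced by $1_{\{d>\e\}}$.
\end{proof}

\begin{rem}
The hypotheses are modelled on those used for the Laplacian on Lipschitz domains. We do not prove here that solutions of boundary value problems on such domains satisfy them. An $L_2$-solvability theory for the fractional Laplacian in that setting is developed by Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR26}.
\end{rem}

\section{The boundary term $B$ for even symbols}\label{sec4}

When $\Omega$ is smooth, Euler's identity gives the decomposition
\begin{equation}\label{eq:euler}
\nabla_\xi p_0(x,\nu)=2as_0\nu+X,\quad s_0=p_0(x,\nu),
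\end{equation}
where $X$ is a complex vector field tangent to $\partial\Omega$. We also regard $X$ as a first-order differential operator.

\begin{thm}\label{thm:even}
Let $\Omega$ be smooth and bounded, and let $P$ be an even classical $\psi$do of order $2a>0$. Then \eqref{eq:G} holds for $u,v\in\mathcal E_{a-1}(\comega)$, with the differential operator $B$ in \eqref{eq:B}. It extends to $u,v\in H^{(a-1)(s)}(\comega)$ for all $s>a+\frac12$, the integrals over $\Omega$ being read as dualities between $\ol H^{\frac12-a+\e}(\Omega)$ and $\dot H^{a-\frac12-\e}(\comega)$.

The operator $B$ is a multiplication for every $\Omega$ if and only if $p_0$ has the form $c(x)|\xi|^{2a}$. It vanishes for every $\Omega$ if and only if, in addition, $\psub=0$.
\end{thm}

\begin{proof}
For $u,v\in\mathcal E_{a-1}(\comega)$ the integrals converge absolutely, and Theorem \ref{thm:lip}(i) applies with $\rho=d$ near $\partial\Omega$ and $\psub^{\rm odd}=\psub$. Insert \eqref{eq:euler} in \eqref{eq:L}. Since $a\Gamma(a)^2=\Gamma(a)\Gamma(a+1)$, the normal part gives the two terms with $s_0$ in \eqref{eq:G}. For the tangential part,
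\[
\tfrac12\int_{\partial\Omega}(\bar V\,XU-U\,X\bar V)\,d\sigma
=\int_{\partial\Omega}\bar V\,(X+\tfrac12\dv_{\partial\Omega}X)U\,d\sigma .
\]
This shows \eqref{eq:B}. The extension follows by density and \eqref{eq:maps}.

Every pair $(x,\nu)$ occurs at the boundary of some ball. So $X$ vanishes for all $\Omega$ precisely when each $p_0(x,\cdot)$ is constant on the unit sphere. The last assertions follow.
\end{proof}

Every second-order differential operator with smooth coefficients can be written as
\begin{equation}\label{eq:Ldiv}
L=-\dv(A(x)\nabla)+\pmb c(x)\cdot\nabla+c_0(x),\quad A=(a_{jk})=A^t .
\end{equation}
Let $L$ be strongly elliptic, and put $\ell_0=\xi\cdot A\xi$. The first-order part of its symbol is $\ell_1=i\pmb b\cdot\xi$, where $b_k=c_k-\sum_j\partial_ja_{jk}$. By \cite[(3.6)]{G20}, the even operator $P=L^a$ has
\[
p_0=\ell_0^a,\quad p_1=a\ell_0^{a-1}\ell_1-i\tbinom a2\ell_0^{a-2}\,\nabla_\xi\ell_0\cdot\nabla_x\ell_0 .
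\]
It follows that $\psub=ia\ell_0^{a-1}\pmb c\cdot\xi$, and we obtain:

\begin{cor}\label{cor:La}
For $P=L^a$ with a strongly elliptic $L$ as in \eqref{eq:Ldiv}, the right-hand side of \eqref{eq:L} equals
\[
\Gamma(a)\Gamma(a+1)\int_{\partial\Omega}(\nu\cdot A\nu)^{a-1}\bigl(A\nu\cdot Z-\pmb c\cdot\nu\,U\bar V\bigr)\,d\sigma .
\]
For smooth $\Omega$, $B$ is a multiplication if and only if $\nu$ is an eigenvector of $A$ at every point of $\partial\Omega$. In that case $B=-a(\nu\cdot A\nu)^{a-1}\pmb c\cdot\nu$.
\end{cor}

For $A=I$ and smooth $\Omega$, this is \cite[Th.\ 5.1]{G20}.

\begin{rem}\label{rem:corr}
The operator $B$ is uniquely determined by \eqref{eq:G}, since the traces can be arbitrary smooth functions. Our formula applies also to compactly supported functions on the halfspace $\{x_n>0\}$, which can be replaced by a smooth bounded set agreeing with it near the supports. For $L^a$ it gives
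\[
B=aa_{nn}^{a-1}\Bigl(2\sum_{j<n}a_{jn}\partial_j-b_n-\partial_na_{nn}+(a-1)a_{nn}^{-1}\sum_{j<n}a_{jn}(\partial_ja_{nn})\Bigr).
\]
This should replace the expression in \cite[Th.\ 4.2]{G20}, and the nonlocal term discussed in \cite[Rem.\ 4.3]{G20} does not occur. The discrepancy can be seen directly for $a=1$ and $L=-\sum_{j<n}\partial_j^2-a_{nn}(x')\partial_n^2$. Ordinary integration by parts then gives $B=0$, whereas the cited theorem gives the symbol $-i(1+|\xi'|^2)^{-1/2}\sum_{j<n}\xi_j\partial_ja_{nn}$. In the special case used to prove \cite[Th.\ 5.1]{G20}, the two expressions agree.
\end{rem}

\section{Green's formula without a transmission condition}\label{sec5}

From now on $\Omega$ is smooth, $\Sigma=\partial\Omega$, and no symmetry of $p$ is assumed. Near $\Sigma$ we use the coordinates $x=y+t\nu(y)$, $y\in\Sigma$, in which
\begin{equation}\label{eq:J}
dx=J\,d\sigma\,dt,\quad J=1+t\dv\nu+O(t^2).
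\end{equation}
Fix a complex function $\mu\in C^\infty(\Sigma)$ with $0<\re\mu<2a$, and set
\[
\delta=\mu-a,\quad \mu'=2a-\mu=a-\delta .
\]
The bounds on $\mu$ ensure that $t^{\mu-1}$ and $t^{\mu'-1}$ are integrable at $t=0$.

A hat will now denote the Fourier transform in $t$ alone. For $r\in\R$, $S^r$ is the space of smooth functions $b(y,\tau)$ with $\partial_y^\alpha\partial_\tau^kb=O((1+|\tau|)^{r-k})$ for all $\alpha,k$. We write $f=\cO(t^r)$ when all $\partial_y^\alpha(t\partial_t)^kf$ are $O(|t|^r)$ for $t\to0$. When $r$ is a smooth complex function on $\Sigma$, $f=\cO(t^{r+})$ means that $f=\cO(t^{r'})$ near each $y_0\in\Sigma$, for some constant $r'>\re r(y_0)$. The class $S^{r-}$ is defined in the same way, with $r'<\re r(y_0)$.

We use two standard facts on conormal distributions, cf.\ \cite[Sect.\ 18.2]{H85}. They can be localized in $y$, and hence apply also to variable orders.

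(a) Let $f$ vanish for $t<0$, be smooth for $t>0$, and decrease rapidly at infinity together with its derivatives. If $f=\cO(t^r)$ with $r>-1$, then $\hat f\in S^{-r-1}$. Conversely, if $\hat f\in S^{-r-1}$ with $r\ne0,1,2,\dots$, then $f$ is smooth for $t\neq0$, is rapidly decreasing, and equals $\cO(t^r)$ plus a polynomial in $t$ of degree $<r$ with smooth coefficients. The polynomial is zero if $r<0$ or if $f$ vanishes for $t<0$.

(b) Let $Q$ be a $\psi$do of order $m$ on $\Sigma\times\R$ with compactly supported kernel and local symbol $q(y,t,\eta,\tau)$, and let $\hat f\in S^r$. Then $\widehat{Qf}\in S^{r+m}$, uniformly for bounded sets of such operators, and
\begin{equation}\label{eq:con}
\widehat{Qf}\sim\sum_{\alpha,k}\frac{(i\partial_\tau)^k}{\alpha!\,k!}
\bigl[\partial_t^k\partial_\eta^\alpha q(y,0,0,\tau)D_y^\alpha\hat f\,\bigr].
\end{equation}
The remainder after the terms with $|\alpha|+k<l$ lies in $S^{r+m-l}$.

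\medskip
Let $\A_{\mu-1}$ be the space of functions $u\in C^\infty(\Omega)$ such that
\begin{equation}\label{eq:A}
u=t^{\mu-1}U_0(y)+t^\mu U_1(y,\log t)+\cO(t^{\mu+})\quad\text{for }t\to0+,
\end{equation}
where $U_0\in C^\infty(\Sigma)$ and $U_1(y,\cdot)$ is a polynomial with coefficients in $C^\infty(\Sigma)$. We define the traces by
\begin{equation}\label{eq:tr2}
\gamma_0^{\mu-1}u=\Gamma(\mu)U_0,\quad
\gamma_1^{\mu-1}u=U_1(y,\partial_z)\bigl[\Gamma(\mu+1+z)\cos\tfrac{\pi z}2\bigr]_{z=0}.
\end{equation}
They agree with \eqref{eq:traces} when $\mu=a$ and there are no logarithms.

The coefficients in Green's formula are built from the following functions and vector fields on $\Sigma$, where ``tan'' indicates the tangential part:
\begin{equation}\label{eq:coef}
\begin{aligned}
s^\pm&=e^{\mp i\pi\delta}p_0(y,\pm\nu),\qquad
s_1^\pm=e^{\mp i\pi\delta}\,\nu\cdot(\nabla_xp_0)(y,\pm\nu),\\
X^\pm&=\pm e^{\mp i\pi\delta}(\nabla_\xi p_0)(y,\pm\nu)_{\rm tan},\qquad
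c^\pm=\pm ie^{\mp i\pi\delta}\psub(y,\pm\nu).
\end{aligned}
\end{equation}
Set $s_0=\frac12(s^++s^-)$, $X=\frac12(X^++X^-)$, and
\begin{equation}\label{eq:Bgen}
B=X+\tfrac12\dv_\Sigma X+\tfrac12\sum_\pm\bigl(c^\pm+(\delta\pm\tfrac i\pi)s_1^\pm\bigr)+\delta s_0\dv\nu .
\end{equation}
For even $P$ and $\mu=a$, this reduces to \eqref{eq:B}.

For the calculations we pass to the cylinder $\Sigma\times\R$ with the measure $d\sigma\,dt$. This means that we cut off $u$ and $P$ to a collar of $\Sigma$, and replace them by $J^{1/2}u$ and $J^{1/2}PJ^{-1/2}$. On $\Sigma$ we use charts in which $d\sigma=dy$. The symbols $p_0$ and $\psub$ are preserved, by their invariance on half-densities. In \eqref{eq:coef} they are then evaluated at $(y,0,0,\pm1)$, with $\nu\cdot\nabla_x=\partial_t$ and $(\nabla_\xi p_0)_{\rm tan}=\partial_\eta p_0\cdot\partial_y$.

Let $u$ be a function on the cylinder with compact support in $\{t\ge0\}$, smooth for $t>0$ and satisfying \eqref{eq:A}. By (a) and the $z$-derivatives of \eqref{eq:FT}, we have for $\pm\tau\ge1$, with $\lambda=\log|\tau|$,
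\begin{equation}\label{eq:uhat}
\hat u=(i\tau)^{-\mu}\bigl[u_0+(i\tau)^{-1}u_1(\lambda\pm\tfrac{i\pi}2)\bigr]\mod S^{(-\mu-1)-}.
\end{equation}
Here $u_0=\gamma_0^{\mu-1}u$ and $u_1(\ell)=U_1(y,\partial_z)[\Gamma(\mu+1+z)e^{-z\ell}]_{z=0}$. The map $U_1\mapsto u_1$ is a degree-preserving bijection of polynomials, and
\begin{equation}\label{eq:mean}
\gamma_1^{\mu-1}u=\tfrac12\bigl(u_1(\tfrac{i\pi}2)+u_1(-\tfrac{i\pi}2)\bigr).
\end{equation}

\begin{lem}\label{lem:Pu}
On the cylinder, one has for $\pm\tau\ge1$:
\begin{equation}\label{eq:Puhat}
\widehat{Pu}=(-i\tau)^{\mu'}\bigl[s^\pm u_0+(i\tau)^{-1}G^\pm(\lambda)\bigr]\mod S^{(\mu'-1)-},
\end{equation}
where, with $R^\pm=X^\pm+\frac12\dv_\Sigma X^\pm+c^\pm+\delta s_1^\pm$,
\begin{equation}\label{eq:Gpm}
G^\pm(\lambda)=s^\pm u_1(\lambda\pm\tfrac{i\pi}2)+R^\pm u_0-\lambda(X^\pm\mu)u_0 .
\end{equation}
For $t\to0+$,
\begin{equation}\label{eq:Pu}
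Pu=t^{-\mu'-1}f_0(y)+t^{-\mu'}f_1(y,\log t)+\cO(t^{-\mu'+}),
\end{equation}
where $f_1$ is a polynomial with smooth coefficients and $f_0=\frac i{2\pi}\Gamma(\mu'+1)(s^+-s^-)u_0$.
\end{lem}

\begin{proof}
By \eqref{eq:con}, with the symbols evaluated at $(y,0,0,\tau)$,
\[
\widehat{Pu}=p_0\hat u+p_1\hat u-i\partial_\eta p_0\cdot\partial_y\hat u+i\partial_\tau(\partial_tp_0\,\hat u)\mod S^{(\mu'-1)-}.
\]
For $\pm\tau>0$ we have $|\tau|^{2a}(i\tau)^{-\mu}=e^{\mp i\pi\delta}(-i\tau)^{\mu'}$ and $|\tau|^{-1}=\pm i(i\tau)^{-1}$. So $p_0\hat u$ gives $s^\pm u_0$ and the first term in \eqref{eq:Gpm}. The other three terms contribute to $G^\pm$ with, respectively,
\[
\pm ie^{\mp i\pi\delta}p_1(y,0,0,\pm1)u_0,\quad
X^\pm u_0-(\lambda\pm\tfrac{i\pi}2)(X^\pm\mu)u_0,\quad -\mu's_1^\pm u_0 .
\]
At $(y,0,0,\pm1)$, we have $\partial_\tau\partial_tp_0=\pm2a\,\partial_tp_0$ by homogeneity, and
\[
\pm e^{\mp i\pi\delta}\,\partial_y\cdot\partial_\eta p_0=\dv_\Sigma X^\pm\pm i\pi X^\pm\mu .
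\]
Hence the definition of $\psub$ gives
\[
\pm ie^{\mp i\pi\delta}p_1=c^\pm+\tfrac12\dv_\Sigma X^\pm\pm\tfrac{i\pi}2X^\pm\mu+as_1^\pm .
\]
Adding up, and using $a-\mu'=\delta$, we find \eqref{eq:Gpm}.

For \eqref{eq:Pu}, apply (a) to the remainder in \eqref{eq:Puhat}. To the explicit terms, apply the oscillatory integral formula
\[
\int_0^\infty e^{\pm it\tau}\tau^{z-1}\,d\tau=\Gamma(z)e^{\pm i\pi z/2}t^{-z},\quad t>0,\ \re z>0,
\]
and its $z$-derivatives, at $z=\mu'+1$ and $z=\mu'$. The frequencies $|\tau|\le1$ contribute a smooth function, which is $\cO(t^{-\mu'+})$.
\end{proof}

This prepares for the general result.

\begin{thm}\label{thm:gen}
Let $\Omega$ be smooth and bounded, let $P$ be any classical $\psi$do of order $2a>0$, and let $\mu\in C^\infty(\partial\Omega)$ with $0<\re\mu<2a$, $\mu'=2a-\mu$. Let $u\in\A_{\mu-1}$ and $v\in\A_{\bar\mu'-1}$ be such that $Pu\,\bar v$ and $u\,\ol{P^*v}$ are integrable over $\Omega$. Then
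\begin{multline}\label{eq:Ggen}
\int_\Omega(Pu\,\bar v-u\,\ol{P^*v})\,dx\\
=(s_0\gamma_1^{\mu-1}u+B\gamma_0^{\mu-1}u,\gamma_0^{\bar\mu'-1}v)_{\partial\Omega}
-(s_0\gamma_0^{\mu-1}u,\gamma_1^{\bar\mu'-1}v)_{\partial\Omega},
\end{multline}
with the traces \eqref{eq:tr2} and the differential operator $B$ in \eqref{eq:Bgen}.
\end{thm}

\begin{proof}
Let $w=\bar v\in\A_{\mu'-1}$. Subtracting functions in $C_0^\infty(\Omega)$ from $u$ and $w$ changes neither the hypotheses nor the two sides of \eqref{eq:Ggen}. We can therefore assume that they are supported in a collar, and pass to the cylinder. By \eqref{eq:J}, the factor $J^{1/2}$ preserves the Dirichlet traces, and adds $\frac12\mu\dv\nu\,\gamma_0^{\mu-1}u$ resp.\ $\frac12\mu'\dv\nu\,\gamma_0^{\mu'-1}w$ to the Neumann traces. Since $\frac12(\mu-\mu')=\delta$, this accounts for the last term in \eqref{eq:Bgen}. It remains to prove the formula on the cylinder without that term. We denote by $W_0,W_1,w_0,w_1$ the coefficients of $w$ corresponding to \eqref{eq:A} and \eqref{eq:uhat}.

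\emph{Consequences of the integrability.} By \eqref{eq:Pu}, for a small $\kappa>0$,
\[
Pu\cdot w=t^{-2}f_0W_0+t^{-1}(f_0W_1+f_1W_0)(y,\log t)+O(t^{\kappa-1}).
\]
The integrability forces $f_0W_0=0$ and $f_0W_1+f_1W_0=0$ for almost all $y$, hence for all $y$. At each point one of $f_0,W_0$ vanishes, so in fact
\begin{equation}\label{eq:van}
f_0W_0=f_0W_1=f_1W_0=0.
\end{equation}
In particular $(s^+-s^-)u_0w_1=0$. The same argument for $P^t$ gives $(s^+-s^-)u_1w_0=0$.

Multiply the expansions of $(Pu)(y,t+\e)$ and $w(y,t)$, for $0<\e,t<1$. The three leading products vanish by \eqref{eq:van}, and the others are $O(t^{\kappa-1})$ uniformly in $\e$, when $\kappa$ is small. So dominated convergence applies as $\e\to0$, and similarly for $u$ and $P^tw$. With $T_\e f(y,t)=f(y,t+\e)$, and $\langle\cdot,\cdot\rangle$ the bilinear pairing of distributions with disjoint singular supports, we get
\begin{equation}\label{eq:lims}
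\begin{aligned}
\int_{t>0}Pu\,w&=\lim_{\e\to0+}\langle T_\e Pu,w\rangle,\\
\int_{t>0}u\,P^tw&=\lim_{\e\to0-}\langle u,T_{-\e}P^tw\rangle=\lim_{\e\to0-}\langle PT_\e u,w\rangle .
\end{aligned}
\end{equation}

\emph{Commuting $P$ with the translation.} For a $\psi$do $Q$ of order $2a$ as in (b), and $\e\ne0$, let $\Phi_Q(\e)=\langle T_\e Qu,w\rangle$. This is a convolution in $t$, integrated over $\Sigma$, so $\Phi_Q=\F^{-1}\phi_Q$ away from $0$, where
\[
\phi_Q(\tau)=\int_\Sigma\widehat{Qu}(y,\tau)\,\hat w(y,-\tau)\,d\sigma .
\]
Since $\mu+\mu'=2a$, (b) shows that $\phi_Q\in S^{1/2}$. Hence $\Phi_Q(\e)=O(|\e|^{-3/2})$, uniformly for bounded sets of $Q$.

The operator $T_{-\e}PT_\e$ has the symbol $p(y,t-\e,\eta,\tau)$. By Taylor's formula it equals $P-\e P'+\e^2P''_\e$, where $P'$ has symbol $\partial_tp$ and $P''_\e$ is a bounded family of order $2a$. Thus
\[
\langle PT_\e u,w\rangle=\Phi_P(\e)-\e\Phi_{P'}(\e)+O(|\e|^{1/2}).
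\]
By Lemma \ref{lem:Pu} for $P'$, the function $\phi_{P'}$ equals $\int_\Sigma s_1^\pm u_0w_0\,d\sigma$ modulo $S^{-1/2}$ for $\pm\tau\ge1$. Its derivative is therefore integrable, and
\[
\e\Phi_{P'}(\e)=\tfrac i{2\pi}\int e^{i\e\tau}\partial_\tau\phi_{P'}\,d\tau\to
\tfrac i{2\pi}\int_\Sigma(s_1^+-s_1^-)u_0w_0\,d\sigma\quad\text{for }\e\to0 .
\]
Now \eqref{eq:lims} shows that both one-sided limits $\Phi_P(0\pm)$ exist, and that
\begin{equation}\label{eq:jump}
\int_{t>0}(Pu\,w-u\,P^tw)=\Phi_P(0+)-\Phi_P(0-)+\tfrac i{2\pi}\int_\Sigma(s_1^+-s_1^-)u_0w_0\,d\sigma .
\end{equation}

\emph{The jump.} By \eqref{eq:uhat} for $w$, we have for $\pm\tau\ge1$,
\[
\hat w(y,-\tau)=(-i\tau)^{-\mu'}\bigl[w_0-(i\tau)^{-1}w_1(\lambda\mp\tfrac{i\pi}2)\bigr]\mod S^{(-\mu'-1)-}.
\]
Multiplying by \eqref{eq:Puhat}, we see that $\phi_P$ is as in Lemma \ref{lem:jump}, with
\[
C^\pm(\lambda)=\int_\Sigma\bigl(G^\pm(\lambda)w_0-s^\pm u_0w_1(\lambda\mp\tfrac{i\pi}2)\bigr)\,d\sigma .
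\]
The jump of $\Phi_P$ is thus $\frac12(C^+(0)+C^-(0))$. By the remarks following \eqref{eq:van}, $s^\pm$ can be replaced by $s_0$ in the terms containing $u_1$ and $w_1$. Then \eqref{eq:mean} and \eqref{eq:Gpm} show that the jump equals
\[
\int_\Sigma\bigl(s_0(\gamma_1^{\mu-1}u)\,w_0-s_0u_0\,\gamma_1^{\mu'-1}w+\tfrac12w_0(R^++R^-)u_0\bigr)\,d\sigma .
\]
Insertion in \eqref{eq:jump} completes the proof.
\end{proof}

\begin{rem}
For $\delta s_0\neq0$, the coefficient \eqref{eq:Bgen} contains the curvature term $\dv\nu$. So the formula does not carry over as it stands to Lipschitz domains, in contrast with the case of an even principal symbol.
\end{rem}

\begin{rem}
The proof also treats stronger singularities. Let $P$ be even and $u,v\in\mathcal E_{a-M}(\comega)$, where $M\geq1$ is an integer with $a-M>-1$. Then $r^+Pu$ and $r^+P^*v$ are smooth on $\comega$ \cite{G15}, so \eqref{eq:lims} holds. For every even $Q$ of order $2a$, \eqref{eq:con} gives $\phi_Q\sim\sum_{l\le2M-2}c_l(Q)(i\tau)^l$, with the same coefficients for both signs of $\tau$. Hence $\Phi_Q$ is bounded for $\e\ne0$, with the jump $c_{-1}(Q)$. Expanding $T_{-\e}PT_\e$ up to a remainder $O(\e^{2M})$, we find
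\[
\int_\Omega(Pu\,\bar v-u\,\ol{P^*v})\,dx=c_{-1}(P).
\]
By \eqref{eq:con}, this is the integral over $\Sigma$ of a bidifferential expression in the first $2M$ traces of $u/d^{a-M}$ and $\bar v/d^{a-M}$. So these higher Green's formulas are local too.
\end{rem}

\section{The nonhomogeneous Dirichlet problem}\label{sec6}

We finally show that Theorem \ref{thm:gen} applies to solutions with arbitrary smooth data. Let $P$ be strongly elliptic near $\comega$, that is, $\re p_0(x,\xi)\ge c|\xi|^{2a}$ with $c>0$. Take $\mu=a+\delta$ to be the factorization index (cf.\ \cite{E81,G22}):
\begin{equation}\label{eq:delta}
\delta(y)=\tfrac1{2\pi i}\bigl(\log p_0(y,\nu)-\log p_0(y,-\nu)\bigr).
\end{equation}
Then $|\re\delta|<\frac12$ and $s^+=s^-=s_0\ne0$. The standing condition $0<\re\mu<2a$ is automatic when $a\ge\frac12$. By G\aa rding's inequality, the operator
\[
P_D=r^+P\colon\dot H^a(\comega)\to\ol H^{-a}(\Omega)
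\]
is Fredholm of index $0$, and it is bijective after addition of a large constant to $P$.

\begin{thm}\label{thm:dir}
Let $\Omega$ be smooth and bounded, and let $P$ be strongly elliptic with $P_D$ injective. Define $\mu=a+\delta$ by \eqref{eq:delta}, and assume $0<\re\mu<2a$. For $f\in C^\infty(\comega)$ and $\varphi\in C^\infty(\partial\Omega)$, there is a unique $u\in\A_{\mu-1}$ with
\begin{equation}\label{eq:dir}
r^+Pu=f,\quad \gamma_0^{\mu-1}u=\varphi .
\end{equation}
Its polynomial $U_1$ has degree at most $2$. The same holds for $P^*$, with the exponent $\bar\mu'$, and \eqref{eq:Ggen} is valid for any solutions $u,v$ of the two problems.
\end{thm}

\begin{proof}
If $\gamma_0^{\mu-1}u=0$, then $u\in\dot H^a(\comega)$ by \eqref{eq:uhat}, since $\re\delta>-\frac12$. This gives the uniqueness.

For the existence, let $I^r$ (resp.\ $I^{r-}$) denote the compactly supported distributions on $\rn$ that are smooth outside $\Sigma$ and, when cut off to a collar, have partial Fourier transform in $S^r$ (resp.\ $S^{r-}$). By \eqref{eq:con}, these classes are preserved by multiplication with smooth functions and by vector fields tangent to $\Sigma$.

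On the cylinder, take $u_0=\varphi$. The condition $G^+(\ell+\frac{i\pi}2)=G^-(\ell-\frac{i\pi}2)$ reads
\begin{multline*}
s_0\bigl(u_1(\ell+i\pi)-u_1(\ell-i\pi)\bigr)\\
=(R^--R^+)\varphi+\bigl((\ell+\tfrac{i\pi}2)X^+\mu-(\ell-\tfrac{i\pi}2)X^-\mu\bigr)\varphi .
\end{multline*}
The right-hand side has degree $\le1$ in $\ell$, so there is a solution $u_1$ of degree $\le2$ with smooth coefficients. With $G(\ell)$ denoting the common value, the explicit part of \eqref{eq:Puhat} is then
\[
s_0\varphi\,(-i\tau)^{\mu'}-(-i\tau)^{\mu'-1}G(\log(-i\tau)).
\]
This is the transform of a distribution supported in $\{t\le0\}$. Returning to $\rn$, we obtain $u'\in\A_{\mu-1}$ with $\gamma_0^{\mu-1}u'=\varphi$ and $f-r^+Pu'=r^+h$, for some $h\in I^{(\mu'-1)-}$. Here $I^{(\mu'-1)-}\subset H^{-a}(\rn)$, since $\re\delta>-\frac12$. Let $u''=P_D^{-1}r^+h$. Then $u=u'+u''$ solves \eqref{eq:dir}, provided that
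\begin{equation}\label{eq:goal}
u''\in C^\infty(\Omega),\quad u''=c(y)t^\mu+\cO(t^{\mu+})\text{ with }c\in C^\infty(\Sigma).
\end{equation}

Let $Y_1,\dots,Y_k$ be real, compactly supported vector fields tangent to $\Sigma$, and let $K_\theta=e^{\theta_1Y_1}\cdots e^{\theta_kY_k}$ be the product of the pullbacks by their flows, which preserve $\Omega$. The operators $K_\theta PK_\theta^{-1}$ form a smooth family of $\psi$do's of order $2a$, and $K_\theta h$ is smooth in $\theta$ with values in $H^{-a}(\rn)$. Hence
\[
K_\theta u''=\bigl((K_\theta PK_\theta^{-1})_D\bigr)^{-1}r^+K_\theta h
\]
is smooth in $\theta$ with values in $\dot H^a(\comega)$. It follows that $Y_1\cdots Y_ku''\in H^a(\rn)$. Thus $u''\in C^\infty(\Omega)$. Moreover, if $\psi$ is the corresponding function on the cylinder, all the functions $(1+|\tau|)^a\partial_y^\alpha(\tau\partial_\tau)^k\hat\psi$ are in $L_2$. Sobolev's inequality on dyadic intervals in $\tau$ gives $\hat\psi\in S^{-a-\frac12}$.

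On the cylinder, $P\psi=h_1+h_2$, where $\hat h_1\in S^{(\mu'-1)-}$ and $h_2$ has compact support in $\{t\le0\}$. Since $s^\pm=s_0$, \eqref{eq:con} shows that
\[
\widehat{P\psi}=s_0(1+i\tau)^\mu(1-i\tau)^{\mu'}\hat\psi\mod S^{a-\frac32}.
\]
We divide by $s_0(1-i\tau)^{\mu'}$. Since $a-\frac32-\re\mu'=\re\delta-\frac32<-1$, this gives
\[
(1+i\tau)^\mu\hat\psi=b+s_0^{-1}(1-i\tau)^{-\mu'}\hat h_2,\quad b\in S^{(-1)-}.
\]
So $\psi^\sharp=\F^{-1}((1+i\tau)^\mu\hat\psi)$ is supported in $\{t\ge0\}$ and equals $\F^{-1}b$ for $t>0$. It has no part concentrated on $\{t=0\}$, because its transform is $O(|\tau|^{\re\delta-1/2})$ and thus tends to $0$. By (a), $\F^{-1}b=c_1(y)+\cO(t^{0+})$ with $c_1$ smooth. Applying (a) to $\psi^\sharp-c_1e^{-t}1_{\{t>0\}}$, and dividing by $(1+i\tau)^\mu$, we get
\[
\hat\psi=c_1(1+i\tau)^{-\mu-1}\mod S^{(-\mu-1)-}.
\]
The main term is the transform of $c_1t_+^\mu e^{-t}/\Gamma(\mu+1)$. The remainder therefore comes from a function vanishing for $t<0$, which is $\cO(t^{\mu+})$ by (a). This proves \eqref{eq:goal}.

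The operator $(P^*)_D$ is the adjoint of $P_D$, hence bijective, and \eqref{eq:delta} gives $-\bar\delta$ for $P^*$. Finally, the products in Theorem \ref{thm:gen} are integrable, since $r^+Pu$ and $r^+P^*v$ are bounded.
\end{proof}

\begin{exa}
Let $P=(-\Delta)^{1/2}+\pmb b\cdot\nabla$ with $\pmb b\in\rn$. Here $a=\frac12$, and $P_D$ is injective because $\re(Pu,u)=\|(-\Delta)^{1/4}u\|_{L_2}^2$. So Theorem \ref{thm:dir} applies on every smooth bounded set. With $b_\nu=\pmb b\cdot\nu$, the coefficients in \eqref{eq:Ggen} are
\begin{gather*}
\delta=\tfrac1\pi\arctan b_\nu,\quad s_0=(1+b_\nu^2)^{1/2},\quad X=s_0^{-1}b_\nu\,\pmb b_{\rm tan},\\
B=X+\tfrac12\dv_\Sigma X+\delta s_0\dv\nu .
\end{gather*}
\end{exa}

\section{Appendix. Two lemmas on Fourier integrals}\label{sec7}

Let $m>-1$ and $r>0$, and let $N>n+\max\{m,0\}$ be an integer. For $f\in L_{1,\rm loc}(\rn)$, set
\begin{equation}\label{eq:norm}
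\|f\|_m=\|f\|_{C^N(\{|y|\le r\})}+\sup_{R\ge1}R^{a-n-m}\int_{|y|\le R}|f|\,dy .
\end{equation}

\begin{lem}\label{lem:scale}
Let $b_\e\in C^\infty(\rn)$, $0<\e\le1$, satisfy
\begin{equation}\label{eq:symb}
|\partial^\alpha b_\e(\xi)|\le C_\alpha(\e+|\xi|)^{m-|\alpha|}\quad\text{for all }\alpha .
\end{equation}
Then $|b_\e(D)f(0)|\le C\|f\|_m$, where $C$ depends on the family only through the constants $C_\alpha$.

Suppose moreover that, for $\e\to0$, $b_\e\to b$ pointwise on $\rn\setminus\{0\}$, $f_\e\to f$ in $L_{1,\rm loc}$, and $\|f_\e\|_m$ is bounded. Then $b_\e(D)f_\e(0)$ has a limit depending only on $b$ and $f$, denoted $[b,f]$. Also, $\F^{-1}b_\e\to\F^{-1}b$ locally uniformly on $\rn\setminus\{0\}$.
\end{lem}

\begin{proof}
The functions $\e^{-m}b_\e(\e\xi)$ form a bounded set of symbols of order $m>-n$. By the standard kernel estimates \cite[Ch.\ VI, \S4]{S93} and scaling, $k_\e=\F^{-1}b_\e$ satisfies $|\partial^\alpha k_\e(y)|\le C'_\alpha|y|^{-n-m-|\alpha|}$ for $y\ne0$. Take $\zeta\in C_0^\infty(\{|y|<r\})$ equal to $1$ near $0$. Then
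\[
b_\e(D)f(0)=(2\pi)^{-n}\int b_\e\,\F(\zeta f)\,d\xi+\int k_\e(-y)(1-\zeta(y))f(y)\,dy .
\]
The first integrand is bounded by $C(1+|\xi|^m)(1+|\xi|)^{-N}\|f\|_m$. In the second integral, the region $\{|y|>R\}$ contributes $O(R^{-a}\|f\|_m)$ for $R\ge1$, by summation over dyadic shells. This proves the estimate.

By dominated convergence, $b_\e\to b$ in $\mathcal S'$. The kernel estimates and the Arzel\`a--Ascoli theorem then give the locally uniform convergence of $k_\e$. With $f_\e$ inserted, the first integral converges by dominated convergence, and the second by the uniform estimate of the tails. The limits depend only on $b$ and $f$.
\end{proof}

\begin{lem}\label{lem:jump}
Let $\phi$ be continuous on $\R$, with
\[
\phi(\tau)=\alpha^\pm+(i\tau)^{-1}C^\pm(\log|\tau|)+\phi_1(\tau)\quad\text{for }\pm\tau\ge1,
\]
where $\alpha^\pm$ are constants, $C^\pm$ are polynomials and $\phi_1\in L_1(\R)$. Let $\Phi=\F^{-1}\phi$. If $\Phi(\e)-\Phi(-\e)$ has a finite limit for $\e\to0+$, then the limit is $\frac12(C^+(0)+C^-(0))$.
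\end{lem}

\begin{proof}
Let $C=\frac12(C^++C^-)$. Integrable functions have continuous transforms, so
\begin{align*}
\Phi(\e)-\Phi(-\e)&=\frac{i(\alpha^+-\alpha^-)}{\pi\e}+\frac2\pi\int_1^\infty\frac{\sin\e\tau}\tau\,C(\log\tau)\,d\tau+o(1)\\
&=\frac{i(\alpha^+-\alpha^-)}{\pi\e}+\frac2\pi\int_0^\infty\frac{\sin s}s\,C(\log s+\log\tfrac1\e)\,ds+o(1),
\end{align*}
with improper integrals. Since $\frac2\pi\int_0^\infty s^{-1}\sin s\,ds=1$, the last integral term is a polynomial in $\log\frac1\e$ with the same leading term as $C$. A finite limit therefore requires that $\alpha^+=\alpha^-$ and that $C$ is constant, and the limit is then $C(0)$.
\end{proof}

\end{document}
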